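\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vv}{\operatorname{v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
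\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Periods as asymptotic lengths of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring $R=k[x_1,\ldots,x_d]$ over a field of characteristic zero. Cutkosky, H\`a, Srinivasan and Theodorescu proved that
$$
\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}
$$
exists and need not be rational. We show that every positive real period, in the sense of Kontsevich and Zagier, is a limit of this form. This includes every positive algebraic number, as well as $\pi$, $\log 2$ and $\zeta(3)$. We deduce that every positive real period is the volume of a line bundle on a nonsingular rational projective variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero and $R=k[x_1,\ldots,x_d]$ with $d\ge 2$. Let $\mm$ be the homogeneous maximal ideal of $R$, and $I$ a nonzero proper homogeneous ideal. This paper is about the possible values of
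$$
\eps(I)=\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}
=\lim_{n\to\infty}\frac{\lambda(\ext^d_R(R/I^n,R(-d)))}{n^d},
$$
where $\lambda$ denotes length. The existence of the limit is due to Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST}. For an $\mm$-primary ideal, $d!\,\eps(I)$ is the multiplicity, and so is an integer. It is shown in \cite{CHST} that $\eps(I)$ is a quadratic irrational for a certain curve in $\PP^3$. This leaves open what kind of number $\eps(I)$ can be.

The number $d!\,\eps(I)$ is now called the epsilon multiplicity, following Ulrich and Validashti \cite{UV}. Cutkosky has shown that it exists as a limit in analytically unramified local rings \cite{C2}, and recently in all Noetherian local rings \cite{C3}. It is rational for monomial ideals \cite{HPV, JM}. In the graded case it is, up to a rational number, an integral of volumes of divisors; see Das, Roy and Trivedi \cite{DRT}.

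The same question has been studied for volumes of line bundles. Irrational volumes go back to Cutkosky's construction with projective bundles over an abelian surface \cite{C1}. K\"uronya, Lozovanu and Maclean \cite{KLM} proved that the volumes form a countable multiplicative semigroup. They gave a transcendental example, and drew attention to the relation between volumes and periods. Borntr\"ager and Nickel \cite{BN} realized a primitive element of every totally real Galois number field as a volume. These results produce particular numbers. Here the number is prescribed in advance.

A {\it real period} is the value of an absolutely convergent integral of a rational function over a semialgebraic subset of $\RR^m$, both defined over $\QQ$ \cite{KZ}. The real periods form a ring. It contains the real algebraic numbers, the logarithms of the positive ones, $\pi$, the multiple zeta values, and the volumes of all bounded semialgebraic sets defined over $\QQ$. Our main result is the following.

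\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero, and let $\alpha$ be a positive real period. Then there exist a polynomial ring $R=k[x_1,\ldots,x_d]$ and a homogeneous ideal $I\subset R$ such that
$$
\lim_{n\to\infty}\frac{\lambda(H^0_\mm(R/I^n))}{n^d}
=\lim_{n\to\infty}\frac{\lambda(\ext^d_R(R/I^n,R(-d)))}{n^d}=\alpha .
$$
\end{theorem}

In particular there is no restriction on the degree or the Galois group of an algebraic value. The theorem has a geometric counterpart.

\begin{theorem}\label{volumes}
Every positive real period is the volume of a line bundle on a nonsingular rational projective variety over $\CC$. In particular, every positive algebraic number is such a volume.
\end{theorem}

Localizing Theorem \ref{main} at $\mm$, with $k=\QQ$, gives a local version.

\begin{theorem}\label{local}
For every positive real period $\alpha$ there exist a regular local ring $S$, essentially of finite type over $\QQ$, and an ideal $J\subset S$ such that $\lambda(\ext^d_S(S/J^n,S))/n^d$ tends to $\alpha$, where $d=\dim S$.
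\end{theorem}

Theorem \ref{main} is proved in Sections 1--3. In Section 1 we show that the limits can be added, and that they can be changed by a rational number as long as they stay positive. So it is enough to work modulo $\QQ$. In Section 2 we show that the integral of the volume function of any nonsingular projective variety, along any ray in an ample direction, is attained modulo $\QQ$ in a polynomial ring. In Section 3 we apply this to projective bundles over powers of an elliptic curve. These only produce integrals of nonnegative functions over convex sets, whereas a general period is a signed combination of such integrals. The key step (Lemma \ref{sign}) is an integration by parts which reverses the sign modulo $\QQ$. Theorem \ref{volumes} is deduced in Section 4.

The number of variables in Theorem \ref{main} depends on $\alpha$, and we do not determine the whole set of values of $\eps(I)$. For $k=\CC$ this set is countable (Remark \ref{countable}), so the periods cannot be replaced by all positive real numbers.

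%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The addition theorem}

In this section, we establish the closure properties of the set of limits. The field $k$ is fixed. Let $\cE$ be the set of all numbers $\eps(I)$, for all $d\ge 2$ and all $I$ as above, and put
$$
\cG=\cE+\QQ .
$$
We write $\widetilde{J}=J:\mm^\infty$, so that $H^0_\mm(R/J)=\widetilde J/J$. We also write $x_+=\max(x,0)$.

\begin{lemma}\label{scale}
The set $\cE$ contains the positive rational numbers and is closed under multiplication by them. Each element of $\cE$ is attained in every sufficiently large number of variables.
\end{lemma}

\begin{proof}
Let $y$ be a new variable and $a$ a positive integer. As an $R$-module, $R[y]/(I,y^a)^n$ is the direct sum of $a$ copies of each $R/I^j$ with $1\le j\le n$. Since $y$ is nilpotent on it,
$$
\eps\big((I,y^a)\big)=\frac{a}{d+1}\,\eps(I).
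$$
Taking $a=d+1$ proves the last assertion. Adjoining $q$ variables in this way multiplies $\eps(I)$ by any prescribed positive integer multiple of $1/((d+1)\cdots(d+q))$, and hence by any positive multiple of $1/q$. Finally, $\eps(\mm)=1/d!$.
\end{proof}

\begin{lemma}\label{sum}
The set $\cE$ is closed under addition.
\end{lemma}

\begin{proof}
Let $I_1\subset R_1$ and $I_2\subset R_2$ be given. By Lemma \ref{scale} we may assume that $R_1$ and $R_2$ both have $d$ variables. The polynomial ring $R=(R_1\otimes_k R_2)[y_1,y_2]$ is graded by the degrees $a_1,a_2$ in $R_1,R_2$ and the degrees $b_1,b_2$ in $y_1,y_2$. For $n\ge 0$ put
$$
n_1=(2n-a_2-b_1-3b_2)_+,\qquad n_2=(2n-a_1-3b_1-b_2)_+,
$$
and
$$
J_n=\bigoplus_{a_1,\,a_2,\ b_1+b_2\ge n}(I_1^{n_1})_{a_1}\otimes (I_2^{n_2})_{a_2}\,y_1^{b_1}y_2^{b_2}.
$$
Define $J'_n$ by the same formula with $\widetilde{I_i^{n_i}}$ in place of $I_i^{n_i}$. Both are ideals of $R$, because $n_1$ and $n_2$ do not increase with the degrees.

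We first show that $\bigoplus_n J_nt^n$ is a finitely generated algebra. Consider the algebra $(R_1[I_1t_1]\otimes_k R_2[I_2t_2])[y_1,y_2,t]$, and let $p_1,p_2,n$ be its degrees in $t_1,t_2,t$. The multidegrees satisfying
$$
b_1+b_2\ge n,\qquad p_1\ge 2n-a_2-b_1-3b_2,\qquad p_2\ge 2n-a_1-3b_1-b_2
$$
form a rational polyhedral cone. The corresponding subalgebra is finitely generated by Gordan's lemma. Its image under $t_1,t_2\mapsto 1$ is $\bigoplus_n J_nt^n$. Hence there is an $m>0$ with $J_{mn}=J_m^n$ for all $n$.

Next we show that $J'_n=\widetilde{J_n}$. The ideal $J'_n$ is the intersection of $(y_1,y_2)^n$ with two ideals $Q_1,Q_2$, where $Q_i$ imposes only the condition coming from $\widetilde{I_i^{n_i}}$. As an $R_i$-module, $R/Q_i$ is a direct sum of modules $R_i/\widetilde{I_i^{j}}$, and so it has no $\mm$-torsion. Neither has $R/(y_1,y_2)^n$. Thus $J'_n$ is saturated.

If $b_1+b_2\ge n$, the two expressions defining $n_1$ and $n_2$ have sum at most $4n-4(b_1+b_2)\le 0$. So $n_1$ and $n_2$ are never both positive. Put $f_i(j)=\lambda(\widetilde{I_i^j}/I_i^j)$ and
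$$
\Pi=\{(a,b_1,b_2)\in\RR^3_{\ge 0}\mid b_1+b_2\ge 1,\ a+b_1+3b_2\le 2\}.
$$
Count separately the multidegrees with $n_1>0$ and those with $n_2>0$. We obtain
$$
\lambda(J'_n/J_n)=\sum_{(a,b_1,b_2)\in n\Pi\cap\ZZ^3}\binom{a+d-1}{d-1}\,(f_1+f_2)(2n-a-b_1-3b_2).
$$
This is finite, so $J'_n=\widetilde{J_n}$.

Since $f_i(j)=\eps(I_i)j^d+o(j^d)$, it follows that $\eps(J_m)=c\,(\eps(I_1)+\eps(I_2))$, where
$$
c=\frac{m^{2d+2}}{(d-1)!}\int_\Pi a^{d-1}(2-a-b_1-3b_2)^d\,da\,db_1\,db_2 .
$$
The number $c$ is positive and rational, so Lemma \ref{scale} completes the proof.
\end{proof}

\begin{theorem}\label{addition}
The set $\cG$ is closed under addition and under multiplication by positive rational numbers. Every positive element of $\cG$ belongs to $\cE$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{scale} and \ref{sum}. Suppose that $\alpha>0$ and $\alpha-\eps(I)\in\QQ$. By Lemma \ref{scale} we may assume that $\alpha$ is irrational, so that $I$ is not $\mm$-primary. Put $J_m=\widetilde{I^m}$. Then $I^{mn}\subset J_m^n\subset\widetilde{I^{mn}}$, and therefore
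$$
\eps(J_m)=m^d\eps(I)-a_m,\qquad a_m=\lim_{n\to\infty}\frac{\lambda(J_m^n/I^{mn})}{n^d}.
$$
The number $d!\,a_m$ is an Amao multiplicity, and is an integer. Cutkosky and Landsittel \cite[Theorem 1.1]{CL} proved that $a_m/m^d\to\eps(I)$ for every ideal of an analytically unramified local ring; we apply this to $R_\mm$.

For large $m$, the number $\beta=\eps(J_m)/m^d$ is therefore smaller than $\alpha$. It belongs to $\cE$ by Lemma \ref{scale}, and $\alpha-\beta$ is a positive rational number. By Lemmas \ref{scale} and \ref{sum}, $\alpha\in\cE$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The transfer theorem}

In this section, we pass from divisors on an arbitrary nonsingular projective variety to ideals in a polynomial ring. Varieties are geometrically integral, and divisors are Cartier. For a divisor $D$ on a projective variety $Y$ of dimension $g$, put
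$$
\vv(D)=\lim_{n\to\infty}\frac{h^0(Y,nD)}{n^g}=\frac{\vol(D)}{g!}.
$$
The limit exists \cite[Lemma 1.2]{CHST}. The function $\vv$ extends to a continuous function on $N^1(Y)_\RR$, homogeneous of degree $g$, which equals $D^g/g!$ on nef classes \cite[Section 2.2.C]{La}.

We need the following fact from the proof of \cite[Theorem 1.3]{CHST}. Let $\cI$ be the ideal sheaf of $I$ on $\PP^{d-1}$. For every sufficiently large integer $b$,
\begin{equation}\label{sigma}
\lim_{n\to\infty}\frac{\sigma(n)}{n^d}-\eps(I)\in\QQ_{\ge 0},
\qquad\text{where}\quad
\sigma(n)=\sum_{s=0}^{bn}h^0(\PP^{d-1},\cI^n(s)).
\end{equation}

The next two lemmas are standard, and we include their short proofs. The second goes back to Grauert \cite{Gr}.

\begin{lemma}\label{riemann}
Let $D_0,\ldots,D_m$ be divisors on a projective variety $Y$ of dimension $g$, and let $\Pi\subset\RR^m$ be a polytope. Then
$$
\lim_{n\to\infty}\frac{1}{n^{g+m}}\sum_{u\in n\Pi\cap\ZZ^m}h^0\Big(Y,nD_0+\sum_{i=1}^m u_iD_i\Big)
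=\int_\Pi\vv\Big(D_0+\sum_{i=1}^m u_iD_i\Big)\,du .
$$
\end{lemma}

\begin{proof}
For $u\in\RR^{m+1}$ write $D(u)=\sum_{i=0}^m u_iD_i$. It suffices to show that $h^0(D(u))/n^g-\vv(D(u/n))\to 0$, uniformly for integral $u$ with $u/n$ in a bounded set.

Choose $A$ such that $A$ and all $A\pm D_i$ have nonzero sections. Fix $q>0$, put $n'=\lfloor n/q\rfloor$, and write $u=n'w+r$ with $w$ integral and $0\le r_i<n'$. Then
$$
h^0\big(n'(D(w)-(m+1)A)\big)\le h^0(D(u))\le h^0\big(n'(D(w)+(m+1)A)\big).
$$
Only finitely many $w$ occur. Let $n\to\infty$ and then $q\to\infty$, and use the uniform continuity of $\vv$ on bounded sets.
\end{proof}

\begin{lemma}\label{extend}
Let $Y$ be a nonsingular projective variety which is a Cartier divisor in a variety $X$, and put $\cN=\OO_X(-Y)|_Y$. Let $Y_n$ be the subscheme defined by $\OO_X(-nY)$. Suppose that
$$
H^1(Y,\cN^j)=H^1(Y,T_Y\otimes\cN^j)=0\quad\text{for all } j\ge 1.
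$$
Then $H^0(Y_n,\cL)\to H^0(Y,\cL)$ is surjective for every line bundle $\cL$ on $X$ and every $n\ge 1$.
\end{lemma}

\begin{proof}
The ideal of $Y_j$ in $Y_{j+1}$ has square zero and is isomorphic to $\cN^j$. Since $Y$ is smooth, the obstruction to extending a retraction $Y_j\to Y$ to $Y_{j+1}$ lies in $H^1(Y,T_Y\otimes\cN^j)$. Thus there is a retraction $\rho:Y_n\to Y$.

The kernel of $\pic Y_{j+1}\to\pic Y_j$ is a quotient of $H^1(Y,\cN^j)$, and so is zero. Hence $\cL|_{Y_n}\cong\rho^*(\cL|_Y)$, and sections extend by pulling back along $\rho$.
\end{proof}

\begin{theorem}\label{transfer}
Let $Y$ be a nonsingular projective variety of dimension $g\ge 1$ over $k$, and let $H$ and $L$ be divisors on $Y$ with $H$ ample. If $e$ is an integer such that $L+eH$ is ample, then
$$
\beta=\int_{-\infty}^e\vv(L+tH)\,dt\ \in\ \cG .
$$
\end{theorem}

\begin{proof}
Replacing $L$ and $H$ by a common multiple multiplies $\beta$ by a positive integer. So we may assume that $H$ is very ample. A general projection gives a finite birational morphism $\nu:Y\to Y'$ onto a hypersurface $Y'=\{F=0\}$ in $\PP=\PP^{g+1}$, with $\nu^*\OO(1)=\OO_Y(H)$. Let $\delta=\deg F$.

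Choose a form, nonzero on $Y'$, which annihilates $\nu_*\OO_Y/\OO_{Y'}$. For large $c$ there is an ample effective divisor $G\sim cH-L$ which contains the divisor of this form on $Y$. Then $\nu_*\OO_Y(-G)$ is an ideal sheaf of $\OO_{Y'}$, and its $n$th power is $\nu_*\OO_Y(-nG)$ for $n\ge 1$. Let $\cA\subset\OO_\PP$ be its inverse image. We denote the ideal sheaf of $Y'$ by $(F)$.

Fix an integer $a$ large enough for the following to hold.
\begin{enumerate}
\item $\cA^j\cap(F)\subset(F)\cA^{j-a}$ for all $j\ge a$. This is possible by the Artin--Rees lemma.
\item The line bundle $\cN=\OO_Y(aG-\delta H)$ satisfies the vanishing conditions of Lemma \ref{extend}. This is possible by Fujita's vanishing theorem \cite[Theorem 1.4.35]{La}.
\end{enumerate}
Put $\cK=(F)+\cA^a$. Since $\cK^n=(F)\cK^{n-1}+\cA^{an}$, condition (1) gives $\cK^n\cap(F)=(F)\cK^{n-1}$. So for $n\ge 1$ and $s\in\ZZ$ we have exact sequences
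\begin{equation}\label{ses}
0\to\cK^{n-1}(s-\delta)\xrightarrow{\ F\ }\cK^n(s)\to\nu_*\OO_Y(sH-anG)\to 0 .
\end{equation}

We claim that (\ref{ses}) remains exact on global sections. Let $\pi:X\to\PP$ be the blowing up of $\cK$, and write $\cK\OO_X=\OO_X(-E)$. The form $F$ defines a section of $\pi^*\OO(\delta)\otimes\OO_X(-E)$. By (\ref{ses}), its zero scheme is
$$
\proj\Big(\OO_{Y'}\oplus\bigoplus_{n\ge 1}\nu_*\OO_Y(-anG)\Big)=Y,
$$
and $\OO_X(E)|_Y=\OO_Y(aG)$. Thus $Y$ is a Cartier divisor in $X$ with conormal bundle $\cN$.

Put $\cL=\pi^*\OO(s)\otimes\OO_X(-nE)$, and consider the natural map
\begin{equation}\label{compare}
\cK^n(s)/F^n\OO_\PP(s-n\delta)\longrightarrow\pi_*(\cL|_{Y_n}).
\end{equation}
Filter the left side by the images of the sheaves $F^j\cK^{n-j}(s-j\delta)$, and the right side by the order of vanishing along $Y$. The morphism $Y_n\to\PP$ is finite, so $\pi_*$ is exact on $Y_n$. For $0\le j<n$, the $j$th quotient on each side is
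$$
\nu_*\OO_Y\big((s-j\delta)H-a(n-j)G\big),
$$
and (\ref{compare}) induces the identity on it. Hence (\ref{compare}) is an isomorphism.

By Lemma \ref{extend}, every section of $\OO_Y(sH-anG)$ now lifts to the left side of (\ref{compare}). It lifts further to $\cK^n(s)$, because $H^1(\PP,\OO(s-n\delta))=0$. This proves the claim.

By induction on $n$,
$$
h^0(\PP,\cK^n(s))=h^0(\PP,\OO(s-n\delta))+\sum_{i=1}^n h^0\big(Y,(s-(n-i)\delta)H-aiG\big).
$$
Let $I$ be a homogeneous ideal with sheaf $\cK$, in a polynomial ring in $d=g+2$ variables. Take $b$ large and sum over $0\le s\le bn$. Lemma \ref{riemann} gives
$$
\lim_{n\to\infty}\frac{\sigma(n)}{n^d}
=\frac{(b-\delta)^d}{d!}+\int_0^1\int_0^{b-(1-\theta)\delta}\vv(rH-a\theta G)\,dr\,d\theta .
$$
For $\theta>0$ we have $rH-a\theta G\equiv a\theta(L+tH)$, where $t=r/(a\theta)-c$. Also $\vv(L+tH)=0$ for $t\le -c$. So the inner integral equals
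$$
(a\theta)^{g+1}\int_{-\infty}^{T}\vv(L+tH)\,dt,\qquad T=\frac{b-(1-\theta)\delta}{a\theta}-c .
$$
As $b$ is large, $T\ge e$ for all $\theta\in(0,1]$. For $t\ge e$, the function $\vv(L+tH)$ is a rational polynomial of degree $g$. Hence the inner integral is $(a\theta)^{g+1}\beta$ plus a polynomial in $\theta$ with rational coefficients. By (\ref{sigma}),
$$
\eps(I)-\frac{a^{g+1}}{g+2}\,\beta\in\QQ .
$$
Theorem \ref{addition} now shows that $\beta\in\cG$.
\end{proof}

\begin{remark}
The sequences (\ref{ses}) are modeled on those used in \cite[Section 2]{CHST} for a curve on a quartic surface. There, exactness on global sections rests on a knowledge of the cohomology of the line bundles on the surface. Here it comes from the positivity of the conormal bundle, and no such knowledge is needed.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prescribed asymptotic behavior}

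In this section, we prove Theorem \ref{main}. All polynomials and affine maps have rational coefficients.

A {\it block} on $\RR^m$ is an affine map $M$ from $\RR^m$ to the real symmetric matrices of size $1$ or $2$. We write $\one$ for the identity matrix, and put
$$
[M]=\begin{cases}\det M&\text{where $M$ is positive semidefinite},\\ 0&\text{elsewhere}.\end{cases}
$$
Thus $[\ell]=\ell_+$ for a block $\ell$ of size $1$. The determinant vanishes on the boundary of the semidefinite cone. Hence $[M]^e$ is of class $C^{e-1}$, and each of its derivatives of order $r\le e-1$ is a polynomial times $[M]^{e-r}$.

A block is {\it increasing} if all the constant matrices $\partial M/\partial u_i$ are positive definite, where $u_1,\ldots,u_m$ are the coordinates. Write $|u|=u_1+\cdots+u_m$. Suppose that a continuous function $\Phi$ on $\RR^m_{\ge 0}$ agrees with a polynomial for $|u|\gg 0$. This holds, for instance, for a polynomial times a product of functions $[M]$ with $M$ increasing. We put
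$$
\int^*\Phi=\int_{u\ge 0,\ |u|\le e}\Phi(u)\,du\quad\text{modulo }\QQ,
$$
which is independent of the large integer $e$. Since $\cG+\QQ=\cG$, it makes sense to ask whether $\int^*\Phi\in\cG$.

The first lemma uses the projective bundles over abelian varieties of \cite{C1}; see also \cite[Section 2.3.B]{La} and \cite{KLM}.

\begin{lemma}\label{positive}
If $M_1,\ldots,M_r$ are increasing blocks on $\RR^m$ and $m\ge 2$, then $\int^*[M_1]\cdots[M_r]\in\cG$.
\end{lemma}

\begin{proof}
We may assume that $r\ge 1$ and, after clearing denominators, that the coefficients are integers. Let $C$ be an elliptic curve over $k$ with origin $o$. To a matrix $(a)$ of size $1$ attach the divisor $a\cdot o$ on $C$. To a matrix $\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$ attach the divisor
$$
D=(a+b)F_1+(c+b)F_2-b\Delta
$$
on $C\times C$, where $F_1=\{o\}\times C$, $F_2=C\times\{o\}$, and $\Delta$ is the diagonal. Then $D^2=2(ac-b^2)$ and $D\cdot(F_1+F_2)=a+c$. On an abelian variety, effective divisors are nef. So in both cases, the divisor attached to a matrix $M$ is ample exactly when $M$ is positive definite, and its value under $\vv$ is $[M]$.

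Let $A$ be the product of $r$ such curves and surfaces, one for each block. The blocks define divisors $D_0,\ldots,D_m$ on $A$, with $D_1,\ldots,D_m$ ample. By the K\"unneth formula,
$$
\vv\Big(D_0+\sum u_iD_i\Big)=[M_1(u)]\cdots[M_r(u)].
$$
Let $Y=\PP(\OO_A(D_1)\oplus\cdots\oplus\OO_A(D_m))$. Let $H$ be the tautological divisor, which is ample, and let $L$ be the pull-back of $D_0$. Since $m\ge 2$, for all $j\in\ZZ$ we have
$$
h^0(Y,nL+jH)=\sum_{u\in\NN^m,\ |u|=j}h^0\Big(A,nD_0+\sum u_iD_i\Big).
$$
Sum over $j\le en$ and apply Lemma \ref{riemann} to both sides. This gives
$$
\int_{-\infty}^e\vv(L+tH)\,dt=\int_{u\ge 0,\ |u|\le e}[M_1]\cdots[M_r]\,du,
$$
and Theorem \ref{transfer} applies.
\end{proof}

The next lemma allows weights of either sign.

\begin{lemma}\label{sign}
Let $M_1,\ldots,M_r$ be increasing blocks on $\RR^m$, where $m\ge 2$. Let $e_1,\ldots,e_r\ge 2$, and let $w$ be any polynomial. Then
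$$
\int^* w\,[M_1]^{e_1}\cdots[M_r]^{e_r}\in\cG .
$$
\end{lemma}

\begin{proof}
The linear forms $\ell_i=u_i+|u|$ are linearly independent, increasing, and nonnegative on the orthant. The polynomial $w$ is a $\QQ$-linear combination of monomials in them. By Theorem \ref{addition}, it suffices to prove that $\pm\int^*\Phi\in\cG$ for
$$
\Phi=\prod_i\ell_i^{a_i}\prod_j[M_j]^{e_j}.
$$
The positive sign is Lemma \ref{positive}.

For the negative sign, introduce a new variable $u_0$, and on $\RR^{m+1}_{\ge 0}$ put
$$
\Psi(u_0,u)=\prod_i(\ell_i+u_0)^{a_i}\prod_j[M_j+u_0\one]^{e_j}.
$$
This function is of class $C^1$, and $\Psi(0,u)=\Phi(u)$. Integrating first in $u_0$, over the orthants we get
$$
\int_{u_0+|u|\le e}\frac{\partial\Psi}{\partial u_0}
=\int_{|u|\le e}\Psi(e-|u|,u)\,du-\int_{|u|\le e}\Phi(u)\,du .
$$
For large $e$, the function $\Psi(e-|u|,u)$ is a polynomial on the simplex, so its integral is rational. Thus
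\begin{equation}\label{minus}
-\int^*\Phi=\int^*\frac{\partial\Psi}{\partial u_0}.
\end{equation}

Now let $M'=M_j+u_0\one$. The derivative of $[M']^{e_j}$ with respect to $u_0$ is $e_j[M']^{e_j-1}$ if $M'$ has size $1$. It is $e_j[M']^{e_j-1}\tr M'$ if $M'$ has size $2$. The trace is an increasing block of size $1$, and it is nonnegative wherever $[M']\ne 0$. Since $e_j\ge 2$, we may replace $\tr M'$ by $[\tr M']$.

Therefore, on the orthant, $\partial\Psi/\partial u_0$ is a combination with positive integer coefficients of functions to which Lemma \ref{positive} applies. By Theorem \ref{addition}, the right side of (\ref{minus}) belongs to $\cG$.
\end{proof}

\begin{remark}
The sign change can be seen with a single variable. Take $M=\left(\begin{smallmatrix}u+1&1\\ 1&u-1\end{smallmatrix}\right)$ and $\Phi=[M]^2$. Then $\int^*\Phi=-\frac{32}{15}\sqrt 2$. The nonnegative function $\partial\Psi/\partial u_0$ equals $4t(t^2-2)$ for $t=u+u_0\ge\sqrt 2$, and is zero otherwise. It gives $+\frac{32}{15}\sqrt 2$.
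\end{remark}

We now remove the assumption that the blocks are increasing.

\begin{lemma}\label{compact}
Let $M_1,\ldots,M_r$ be arbitrary blocks on $\RR^m$, $m\ge 1$. Suppose that the set $K$ where all the $M_j+\one$ are positive semidefinite is bounded. Then, for every polynomial $w$,
$$
\int_{\RR^m}w\,[M_1]^5\cdots[M_r]^5\,dx\in\cG .
$$
\end{lemma}

\begin{proof}
For $(x,\tau)\in\RR^{m+1}$ put
$$
\Gamma(x,\tau)=(1-\tau)_+^5\;w(x)\prod_j[M_j(x)+\tau\one]^5 .
$$
This function is of class $C^4$ and vanishes for $\tau\ge 1$. Integrating by parts three times in $\tau$, we see that the integral in the statement is
$$
\int_{\RR^m}\Gamma(x,0)\,dx=\int_{\RR^{m+1}}\Phi\,dx\,d\tau,\qquad
\Phi=-\frac12[\tau]^2\,\frac{\partial^3\Gamma}{\partial\tau^3}.
$$
The support of $\Phi$ lies in the compact set $K\times[0,1]$.

We have $(1-\tau)_+^5=(1-\tau)^5+[\tau-1]^5$. So $\Phi$ is a finite sum of terms, each of which is a polynomial times a product of powers of the functions $[\tau]$, $[\tau-1]$ and $[M_j+\tau\one]$. Every exponent that occurs is at least $2$.

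All these blocks have derivative $\one$ in the direction of $\tau$. Choose a rational simplicial cone in $\RR^{m+1}$ which contains that direction in its interior. Take it so narrow that all the blocks have positive definite derivative along each of its edges. A rational translate of this cone contains $K\times[0,1]$.

Make a rational affine change of coordinates which turns this translate into $\RR^{m+1}_{\ge 0}$. The blocks become increasing, and the integral of $\Phi$ is congruent modulo $\QQ$ to a positive rational multiple of $\int^*\Phi$. Now apply Lemma \ref{sign} to each term of $\Phi$, and add the results by Theorem \ref{addition}.
\end{proof}

To reach arbitrary semialgebraic sets we need integrands which vanish to high order on the boundary. They are supplied by the Bernstein polynomial, which was used in the study of periods by Belkale and Brosnan \cite{BB}.

\begin{lemma}\label{bernstein}
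Let $U=\{x\in\RR^m\mid P_1(x)>0,\ldots,P_p(x)>0\}$ be bounded, where the $P_i$ are polynomials and $m\ge 1$. For every $N\ge 1$ there is a polynomial $w$ such that the Lebesgue measure of $U$ is
$$
\mu(U)=\int_{\RR^m}w\prod_i(P_i)_+^N\,dx .
$$
\end{lemma}

\begin{proof}
We may assume that $U$ is nonempty. The polynomial $F=P_1\cdots P_p$ is positive on $U$ and zero on its boundary. By the theorems of Bernstein \cite{Be} and Kashiwara \cite{Ka}, there is an identity
$$
Q(s)F^{s+1}=b(s)F^s .
$$
Here $Q(s)$ is a differential operator with coefficients in $\QQ[x,s]$, and $b\in\QQ[s]$ is a nonzero polynomial whose roots are negative rational numbers.

Let $Q(s)^*$ be the formal adjoint, and let $h$ be a polynomial. If $\operatorname{Re}s$ is large, the extension of $F^{s+1}|_U$ by zero is differentiable to high order. Integration by parts then gives
$$
b(s)\int_UF^sh\,dx=\int_UF^{s+1}\,Q(s)^*h\,dx .
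$$
Both sides are holomorphic for $\operatorname{Re}s>0$ and continuous at $s=0$. So the identity holds for $s=0,1,\ldots,N-1$, and $b(s)\ne 0$ at these values. Starting from $h=1$ and applying it $N$ times, we get $\mu(U)=\int_UF^Nw\,dx$ for some polynomial $w$.
\end{proof}

\begin{theorem}\label{periods}
Every real period belongs to $\cG$.
\end{theorem}

\begin{proof}
Every real period is a $\QQ$-linear combination of Lebesgue measures of bounded semialgebraic sets defined over $\QQ$ \cite{Yo, VS}. Up to a set of measure zero, such a set is a finite disjoint union of bounded sets of the form
$$
U=\{x\in\RR^m\mid P_1(x)>0,\ldots,P_p(x)>0\}.
$$
By Theorem \ref{addition}, it suffices to prove that $\pm\mu(U)\in\cG$.

Since $4ab=(a+b)^2-(a-b)^2$, polynomials can be computed by affine operations and squaring. So there are new variables $z_1,\ldots,z_r$, affine functions $y_j$ of $x,z_1,\ldots,z_{j-1}$, and affine functions $\ell_i$ of $(x,z)$ with the following property. If the polynomials $z_j(x)$ are defined recursively by $z_j=y_j^2$, then $P_i(x)=\ell_i(x,z(x))$ for all $i$.

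Choose an integer $B$ such that the inequalities
\begin{equation}\label{box}
B-x_i>0,\qquad B+x_i>0,\qquad B-z_j(x)>0
\end{equation}
hold on $U$ for all $i$ and $j$. Add them to the list of inequalities defining $U$. They too are affine in $(x,z)$, so we may include them among the $\ell_i$.

Apply Lemma \ref{bernstein} with $N=6r+5$. It gives a polynomial $w$ such that
$$
\mu(U)=\int_{\RR^m}\Psi(x,z(x))\,dx,\qquad \Psi(x,z)=w(x)\prod_i[\ell_i(x,z)]^N .
$$
Put $v_j=z_j-y_j^2$. The map $(x,z)\mapsto(x,v)$ is a triangular polynomial automorphism of $\RR^{m+r}$ with Jacobian $1$. The locus $v=0$ is the graph $z=z(x)$. By (\ref{box}), $\Psi$ has compact support in the region $v\ge 0$.

Work in the coordinates $(x,v)$, and integrate by parts six times in each $v_j$. We get
$$
\mu(U)=\frac{1}{(5!)^r}\int_{v\ge 0}v_1^5\cdots v_r^5\,
\frac{\partial^{6r}\Psi}{\partial v_1^6\cdots\partial v_r^6}\,dx\,dv .
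$$
The derivative in this formula is a polynomial times $\prod_i[\ell_i]^5$. Moreover,
$$
(v_j)_+=[M_j],\qquad M_j=\begin{pmatrix}z_j&y_j\\ y_j&1\end{pmatrix},
$$
and $M_j$ is a block in the coordinates $(x,z)$. Returning to these coordinates, we find a polynomial $w'$ such that
$$
\mu(U)=\int_{\RR^{m+r}}w'\prod_j[M_j]^5\prod_i[\ell_i]^5\,dx\,dz .
$$

Where all the $M_j+\one$ and $\ell_i+1$ are positive semidefinite, we have $|x_i|\le B+1$ and $-1\le z_j\le B+1$. So Lemma \ref{compact} applies, both to $w'$ and to $-w'$. Hence $\pm\mu(U)\in\cG$.
\end{proof}

\noindent{\it Proof of Theorems \ref{main} and \ref{local}.} By Theorems \ref{periods} and \ref{addition}, a positive real period $\alpha$ is equal to $\eps(I)$ for some $I$. Local duality gives
$$
\lambda(\ext^d_R(R/I^n,R(-d)))=\lambda(H^0_\mm(R/I^n)),
$$
which proves Theorem \ref{main}. These lengths are unchanged by localizing at $\mm$. Taking $k=\QQ$, $S=R_\mm$ and $J=IS$ proves Theorem \ref{local}. \qed

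%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Volumes of line bundles}

In this section, we take $k=\CC$ and prove Theorem \ref{volumes}. By (\ref{sigma}), $\eps(I)$ is obtained from $\lim\sigma(n)/n^d$ by subtracting a rational number. The following lemma carries out this subtraction geometrically.

\begin{lemma}\label{subtract}
Let $D$ be a $\QQ$-divisor on a nonsingular projective variety $W$ of dimension $d\ge 2$. Let $r$ be a rational number with $0\le r<\vol(D)$. Then $\vol(D)-r$ is the volume of a $\QQ$-divisor on a nonsingular projective variety birational to $W$.
\end{lemma}

\begin{proof}
By Fujita's approximation theorem \cite[Theorem 11.4.4]{La}, we may replace $W$ by a birational model on which $D=A+B$. Here $A$ is an ample $\QQ$-divisor with $A^d>r$, and $B$ is an effective $\QQ$-divisor. Choose $m$ such that $mA$ is very ample, $mB$ is integral, and $N=m^dr$ is an integer.

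General members of $|mA|$, $d$ in number, meet transversally in $m^dA^d$ points outside the support of $B$. Let $p_1,\ldots,p_N$ be $N$ of these points. Blow them up, with exceptional divisors $E_i$.

The divisor $mA-\sum E_i$ is nef. Indeed, it is positive on the curves in each $E_i$. Any curve in $W$ fails to lie in one of the $d$ chosen members, and that member passes through all the $p_i$. So $mA-\sum E_i$ has volume $m^dA^d-N$. Consequently the image of
$$
H^0(W,nmA)\longrightarrow\bigoplus_{i=1}^N\OO_{W,p_i}/\mm_{p_i}^n
$$
has dimension $Nn^d/d!+o(n^d)$. The target has this dimension too.

The canonical section of $nmB$ is a unit at each $p_i$. So the image of $H^0(W,nmD)$ in the same target also has dimension $Nn^d/d!+o(n^d)$. Hence $D-\frac1m\sum E_i$ has volume $\vol(D)-r$.
\end{proof}

\noindent{\it Proof of Theorem \ref{volumes}.} Let $\alpha=\eps(I)>0$, with $I$ given by Theorem \ref{main}. The proof of \cite[Theorem 1.3]{CHST} provides a divisor $D$ with $h^0(nD)=\sigma(n)$ for $n\gg 0$. It lives on a $\PP^1$-bundle over the blowing up of $\PP^{d-1}$ along $\cI$, which is a rational variety of dimension $d$. Pull $D$ back to a resolution of singularities.

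By (\ref{sigma}), $\vol(D)=d!\,\alpha+r$ for some rational $r\ge 0$. Apply Lemma \ref{subtract} and clear denominators. We obtain a line bundle $\cL_1$, on a nonsingular rational projective variety of dimension $d$, whose volume is $q\alpha$ for some positive integer $q$.

For a positive integer $a$, let $\cL_2$ be the tautological bundle on the rational surface $\PP(\OO_{\PP^1}(1)\oplus\OO_{\PP^1}(1-a))$. Its volume is
$$
2\int_0^1(1-au)_+\,du=\frac1a .
$$
By the K\"unneth formula, $\cL_1\boxtimes\cL_2$ has volume $\binom{d+2}{2}q\alpha/a$. Taking $a=\binom{d+2}{2}q$ proves the theorem. \qed

\begin{remark}\label{countable}
This argument applies to every positive element of $\cE$. So, over $\CC$,
$$
\{\text{positive real periods}\}\ \subset\ \cE\setminus\{0\}\ \subset\ \{\text{volumes of big line bundles}\}.
$$
The last set is countable \cite{KLM}, and therefore so is $\cE$.
\end{remark}

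%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
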